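\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,prd]{revtex4-2}
\usepackage{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fh}{\mathfrak{h}}

\begin{document}

\title{Superposition and closed form solutions for NLSMs in arbitrary symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the auxiliary system of Non Linear Sigma Models on symmetric spaces of any rank and signature in terms of finitely many derivatives of an analytic seed and of one virtual solution. No moving frame is needed and, for Riemannian target spaces, no integration. We then determine when the virtual solutions can themselves be written in closed form. If they obey any algebraic differential equation in the spectral parameter, they obey a linear one, and so does the solution of the auxiliary system. For compact target spaces this happens exactly for isomonodromic seeds. A closed string with this property is necessarily finite-gap, and the converse holds when its monodromy is regular. We exhibit closed strings in $\mathbb{R}_t\times\mathrm{S}^2$ for which no such closed form exists.
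\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Two-dimensional Non Linear Sigma Models (NLSMs) on symmetric spaces have been known to be classically integrable since the 1970s \cite{Pohlmeyer,ZM,EF}. A solution is represented by a matrix $g$ that obeys the equations of the Principal Chiral Model (PCM). These equations are the compatibility condition of the auxiliary system
\begin{equation}\label{eq:aux}
\partial_\pm\Psi=\frac{(\partial_\pm g)g^{-1}}{1\pm\lambda}\Psi .
\end{equation}
Most uses of integrability start from $\Psi$. The dressing method \cite{ZM,HSS} turns it into new solutions, in which context $g$ is called the seed. For closed strings its monodromy generates the conserved charges and defines the spectral curve, through which classical strings are compared with gauge theory in the AdS/CFT correspondence \cite{KMMZ,BKSZ}.

A second structure is the Pohlmeyer reduction \cite{Pohlmeyer,Miramontes}. One fixes the components $T_{\pm\pm}$ of the stress tensor in terms of constants $m_\pm$ and obtains a sine-Gordon type theory that involves only $m_+m_-$. Each seed therefore belongs to a family of solutions with a common reduced counterpart. Its members are related by
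\begin{equation}\label{eq:rescale}
m_\pm\to z^{\pm1}m_\pm,\qquad z=\frac{1-\lambda}{1+\lambda}.
\end{equation}
They are complex in general and are called virtual solutions.

Katsinis, Mitsoulas and Pastras showed that for S$^2$ the matrix $\Psi$ is a non-linear superposition of the seed and a virtual solution \cite{KMP}. Katsinis extended this to all spheres \cite{KatON} and then to the rank 1 spaces based on $O(p,q)$ \cite{Kat}. The result of \cite{Kat} is
\begin{equation}\label{eq:Kat}
\Psi=gV^{-1}\Delta^{-1}\left(V\vert_{m_\pm\to z^{\pm1}m_\pm}\right),
\end{equation}
where $V$ is the moving frame of the reduction and $\Delta$ is a constant diagonal matrix. This leaves two questions.

The first, raised in \cite{Kat}, concerns $\mathbb{CP}^n$ and general symmetric spaces. Part of the answer is classical in the theory of harmonic maps, where $g^{-1}\Psi$ is written as the ratio of two extended frames \cite{Uhlenbeck,BP,DPW}. Like \eqref{eq:Kat}, that expression requires frames along the two solutions in one and the same gauge. One would like to use the two solutions alone.

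The second question limits the use of any such formula. As noted in \cite{KMP}, the substitution \eqref{eq:rescale} can be carried out only if the whole family is known as a function of $m_\pm$. This is so for elliptic strings \cite{KMPdressed}. For which seeds can it be so?

Sufficient conditions are well known. Finite-gap strings are given by theta functions \cite{DV}, and finite-gap spectral problems are solvable by quadratures \cite{Brezhnev,MRZ,MRRZ}. Converse statements are known for special classes of potentials. An elliptic Schr\"odinger potential whose eigenfunctions are all meromorphic is finite-gap \cite{GW}. For certain Zakharov-Shabat scattering problems, solvability by quadratures forces a reflection coefficient to vanish \cite{Yagasaki}. The dependence of linear systems on a parameter is the subject of parameterized Galois theory \cite{CS,MOS}. When the Galois group is simple, Cassidy's theorem \cite{Cassidy} implies that all differential relations in the parameter come from isomonodromy \cite{CS,BCD}; see \cite{MS} for irreducible systems and isomonodromy up to scalars. These results do not settle our question. The Galois group of an arbitrary seed is unknown and need not be reductive, and our hypothesis concerns the NLSM solutions rather than $\Psi$.

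In this work we address both questions for real analytic seeds, with either signature of the world-sheet. We obtain the following results.
\begin{enumerate}
\item For symmetric spaces of any rank and signature, $\Psi$ is given by equation \eqref{eq:solution}, applied to each irreducible block of the seed. Only the seed, one virtual solution and finitely many of their derivatives enter. Quadratures are needed only if the seed is not completely reducible, which never happens for Riemannian targets.
\item If the family obeys an algebraic differential equation in $z$, then both the family and $\Psi$ obey \emph{linear} differential equations with coefficients polynomial in $z$. For compact targets this is equivalent to the seed being isomonodromic.
\item A closed string with this property is finite-gap, for any target space. The converse holds when the monodromy is regular.
\end{enumerate}
To our knowledge these statements are new. The second and third appear to be new already for S$^2$.

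Section \ref{sec:Pohlmeyer} describes the virtual solutions in gauge invariant terms, and section \ref{sec:solution} derives the first result. Sections \ref{sec:closed} and \ref{sec:charges} contain the second and third, followed by an explicit example. Appendix \ref{app:PV} lists the facts from differential Galois theory that we quote, and appendix \ref{app:details} proves two lemmas.

\section{Pohlmeyer invariants}\label{sec:Pohlmeyer}

\subsection{The mapping}

Let the target space be $F/G$, where $F$ is a group of $N\times N$ matrices with involution $\vartheta$ and $\mathfrak f=\mathfrak g\oplus\mathfrak p$. If $f$ is a lift of a NLSM solution to $F$, then $g=\vartheta(f)f^{-1}$ solves the PCM equations \cite{EF}. For the spaces of \cite{Kat}, $g$ is a constant reflection times the reflection along the embedding vector $Y$. For $\mathbb{CP}^n$ it is a constant reflection times $I-2ZZ^\dagger$, where $Z\in\mathbb{C}^{n+1}$ is a unit vector. Unless stated otherwise, we use only that $g$ is a $GL(N,\mathbb{C})$-valued solution of the PCM.

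We write $x=(\sigma^+,\sigma^-)$, where $\sigma^\pm=(\sigma\pm\tau)/2$ for a Minkowski world-sheet and $\sigma^\pm=(\sigma\pm i\tau)/2$ for a Euclidean one. The seed is real analytic. We work on a convex piece of the world-sheet, and extend $g$ holomorphically to a convex neighbourhood $\cU\subset\mathbb{C}^2$ of it. A holomorphic function on $\cU$ that vanishes on an open piece of the world-sheet vanishes identically. The field of ratios of holomorphic functions on $\cU$ is denoted by $K$. We choose the origin of the target space so that $g(0)=I$.

Define
\begin{equation}
j_\pm=-\tfrac12g^{-1}\partial_\pm g,\qquad D_\pm=\partial_\pm-[j_\pm,\,\cdot\,].
\end{equation}
The equations of motion and the flatness of the current amount to $D_\pm j_\mp=0$. For $\Psi=g\Phi$ the auxiliary system becomes
\begin{equation}\label{eq:Phi}
\partial_\pm\Phi=A_\pm\Phi,\qquad A_\pm=(1-z^{\pm1})j_\pm .
\end{equation}
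We reserve the symbol $\Phi$ for the solution with $\Phi(0,z)=I$. It is holomorphic on $\cU\times\mathbb{C}^*$, and it equals $I$ at $z=1$ and $g^{-1}$ at $z=-1$.

\subsection{The invariants}

A \emph{word} $W$ is a product, possibly empty, of matrices of the form $D_{a_1}\cdots D_{a_r}j_\pm$ with $r\geq0$ and $a_i=\pm$. Its weight $w$ is the number of factors $j_+$ minus the number of factors $j_-$. Its order is the total number of $j$'s and $D$'s. By the Leibniz rule, $D_\pm W$ is a sum of words of the same weight as $W$.

Let $\fA$ be the complex unital algebra generated by all the values of $j_\pm$. \emph{At every point $x$ the words span $\fA$.} They clearly lie in $\fA$. Conversely, $\partial_\pm W=D_\pm W+[j_\pm,W]$, so the algebra spanned by the words at $x$ contains all derivatives of the currents at $x$. By analyticity it contains all their values. The matrices $\Phi$ and $g$ also lie in $\fA$, because they solve linear equations with coefficients and initial values in $\fA$.

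Words of order less than $N^2$ suffice at a generic point. Indeed, suppose that the $K$-span of the words of order at most $m$ does not grow when $m$ is increased by one. It is then stable under $D_\pm$ and under left multiplication by $j_\pm$. The identity $(D_\pm X)Y=D_\pm(XY)-XD_\pm Y$ shows that it is stable under left multiplication by every word, so it contains all words. Its dimension is $1$ for $m=0$ and never exceeds $N^2$, so this happens for some $m<N^2$.

\subsection{The virtual solutions}

Write $f^{-1}\partial_\pm f=\mathcal{A}_\pm+P_\pm$ with $\mathcal{A}_\pm\in\mathfrak g$ and $P_\pm\in\mathfrak p$. Then $j_\pm=fP_\pm f^{-1}$ and
\begin{equation}
D_\pm(fXf^{-1})=f\left(\partial_\pm X+[\mathcal{A}_\pm,X]\right)f^{-1}.
\end{equation}
Thus the traces of words are gauge invariant polynomials in $P_\pm$ and their covariant derivatives. In the Pohlmeyer reduction $\mathcal{A}_\pm$ and $P_\pm/m_\pm$ depend only on the reduced fields, so \eqref{eq:rescale} acts as $P_\pm\to z^{\pm1}P_\pm$ at fixed $\mathcal{A}_\pm$.

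Accordingly, we call a PCM solution $\tilde g$ on $\cU$ a \emph{virtual solution} at $z\in\mathbb{C}^*$ if its words $\tilde W$ obey
\begin{equation}\label{eq:virtual}
\tr\tilde W=z^{w}\tr W .
\end{equation}
For the spaces of \cite{Kat}, $\tr j_aj_b$ is a constant multiple of $\partial_aY\cdot\partial_bY$. The lowest conditions then say that $T_{\pm\pm}$ is multiplied by $z^{\pm2}$ and that the primary Pohlmeyer field is unchanged.

Virtual solutions always exist. The associated family \cite{Pohlmeyer,Uhlenbeck}
\begin{equation}\label{eq:gz}
g_z=\Phi(-z)^{-1}\Phi(z)
\end{equation}
has currents $z^{\pm1}\Phi^{-1}j_\pm\Phi$. Its covariant derivative maps $\Phi^{-1}X\Phi$ to $\Phi^{-1}(D_\pm X)\Phi$. Hence it solves the equations of motion, and its words are
\begin{equation}\label{eq:wordsz}
z^{w}\,\Phi^{-1}W\Phi .
\end{equation}
If a lift $f_z$ with $f_z^{-1}\partial_\pm f_z=\mathcal{A}_\pm+z^{\pm1}P_\pm$ is given, then $ff_z^{-1}$ solves \eqref{eq:Phi}. This is the extended frame formula, and \eqref{eq:Kat} is its form for the $O(p,q)$ models. In the next section we dispense with the lift.

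\section{The solution of the auxiliary system}\label{sec:solution}

The idea is to invert \eqref{eq:wordsz}. It relies on the classical fact that traces of words determine an irreducible set of matrices up to conjugation \cite{Procesi}. Related congruence theorems for holomorphic curves and harmonic maps are found in \cite{CD,BW}.

\subsection{Irreducible seeds}

Suppose first that the values of $j_\pm$ have no common non-trivial invariant subspace. By Burnside's theorem $\fA$ is the full matrix algebra. Choose $N^2$ words $W_a$ of order less than $N^2$ that are independent over $K$. Their Gram matrix
\begin{equation}
\Gamma_{ab}=\tr W_aW_b
\end{equation}
is invertible outside a proper analytic subset of $\cU$, and we work near a point where it is invertible.

Let $\tilde g$ be any virtual solution and set $\hat W=z^{-w}\tilde W$. By \eqref{eq:virtual} the $\hat W_a$ have the same Gram matrix, so they also form a basis. The components of a word $W$ in the basis $W_a$ are $\sum_b(\Gamma^{-1})_{ab}\tr WW_b$. They coincide with the components of $\hat W$ in the basis $\hat W_a$. Therefore the linear map $W_a\mapsto\hat W_a$ sends every $W$ to $\hat W$, and it is an automorphism of the matrix algebra. All such automorphisms are inner, so at each point $\hat W=Q^{-1}WQ$ for some invertible $Q$.

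To find $Q$ we use the completeness relation $\sum_{a,b}(\Gamma^{-1})_{ab}W_aXW_b=(\tr X)I$. It is independent of the basis and is evident for the elementary matrices. For a constant matrix $M$ it gives
\begin{equation}\label{eq:Xi}
\Xi\equiv\sum_{a,b}z^{-w_b}(\Gamma^{-1})_{ab}\,W_aM\tilde W_b=\tr(MQ^{-1})\,Q .
\end{equation}
At the chosen point $\Xi\neq0$ for at least one elementary matrix $M$. Near that point $\Xi$ is holomorphic and invertible, and $\hat W=\Xi^{-1}W\Xi$.

In particular $\tilde j_\pm=z^{\pm1}\Xi^{-1}j_\pm\Xi$. The covariant derivative of $\hat W$ is therefore
\begin{equation}
\Xi^{-1}\left(\partial_\pm W-\left[(\partial_\pm\Xi)\Xi^{-1}+z^{\pm1}j_\pm,W\right]\right)\Xi .
\end{equation}
Since $D_\pm W$ is a sum of words of weight $w$, the same quantity equals $\Xi^{-1}(D_\pm W)\Xi$. Comparing, we find that $(\partial_\pm\Xi)\Xi^{-1}-A_\pm$ commutes with all words and is a multiple of the identity. This multiple is removed by giving $\Xi$ the correct determinant, which follows from
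\begin{equation}
\partial_\pm\ln\frac{\det\tilde g}{\det g}=2(1-z^{\pm1})\tr j_\pm=2\tr A_\pm .
\end{equation}
We conclude that the auxiliary system \eqref{eq:aux} is solved by
\begin{equation}\label{eq:solution}
\Psi=\left[\frac{\det\tilde g}{\det g\,(\det\Xi)^2}\right]^{\frac{1}{2N}}g\,\Xi ,
\end{equation}
where $\Xi$ is the sum in \eqref{eq:Xi}.

Being a solution, \eqref{eq:solution} equals $g\Phi C_2$ with $C_2$ constant, so it extends to all of $\cU$. Moreover $\tilde g$ has the same currents as $g_zC_2$. Thus every virtual solution of an irreducible seed is of the form
\begin{equation}\label{eq:family}
\tilde g=C_1\,g_z\,C_2 ,
\end{equation}
with $C_1$ and $C_2$ independent of $x$.

\subsection{Arbitrary seeds}

For a general seed, multiply $\tilde g$ from the left so that $\tilde g(0)=I$. The assignments $W\mapsto W(0)$ and $W\mapsto\hat W(0)$ are two representations of the free algebra of words with the same character. By the Brauer-Nesbitt theorem they have the same composition factors.

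The words at $x=0$ span $\fA$, and the same is true for $\tilde g$ and its algebra. Hence constant changes of basis make $g$ and $\tilde g$ block triangular on all of $\cU$. The diagonal blocks are irreducible PCM solutions, and they can be paired so that each pair obeys \eqref{eq:virtual} at $x=0$. Since $\partial_\pm\tr W=\tr D_\pm W$, all derivatives of these conditions also hold at $x=0$. So they hold everywhere.

Equation \eqref{eq:solution}, applied to each pair, now gives a solution $\Phi_d$ of the block diagonal part of \eqref{eq:Phi}. If $\fA$ acts completely reducibly, the seed can be taken block diagonal and this is the whole solution. Otherwise $\Phi_d^{-1}\Phi$ obeys a strictly block triangular system. Its path ordered exponential terminates, so finitely many quadratures complete the solution.

Real seeds in Riemannian symmetric spaces are completely reducible. The algebra $\fA$ is generated by the values of $g$ on the world-sheet. These are unitary for compact type and Hermitian for non-compact type, so $\fA$ is closed under Hermitian conjugation. Flat factors are represented by diagonal matrices, and products are treated factor by factor. For the spaces of \cite{Kat}, the seed is completely reducible whenever the linear span $E$ of the vectors $Y(x)$ is non-degenerate.\footnote{A subspace that is invariant under the reflection along $Y(x)$ either contains $Y(x)$ or is orthogonal to it. By analyticity one of these alternatives holds for all $x$. The reflections therefore act irreducibly on $E\otimes\mathbb{C}$ and trivially on its orthogonal complement. The values of $g$ generate a subgroup of index two, and Clifford's theorem applies.}

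\section{On the dependence on the spectral parameter}\label{sec:closed}

\subsection{Closed forms}

A function of $z$ is \emph{differentially algebraic} if it obeys a non-trivial polynomial relation among $z$, the function and finitely many of its derivatives. It is \emph{holonomic} if the relation can be taken linear and homogeneous in the function and its derivatives. For matrices these terms refer to every entry.

We adopt the first class as our notion of closed form. It contains the elementary and elliptic functions, as well as theta, hypergeometric and Painlev\'e functions with fixed moduli and parameters. It is closed under algebraic operations, composition, inversion, differentiation and integration in $z$ \cite{Rubel}. It does not contain $\Gamma(z)$. The holonomic class is far smaller and does not contain even $\tan z$.

Consider the following properties of a seed. Each is required for all $x$ in some open piece of the world-sheet.
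\begin{enumerate}
\item[(i)] The family \eqref{eq:family} is differentially algebraic in $z$, for some invertible $C_1(z)$ and $C_2(z)$ holomorphic on a disc in $\mathbb{C}^*$.
\item[(ii)] $\Phi$ is differentially algebraic in $z$.
\item[(iii)] $\Phi$ and $g_z$ are holonomic in $z$.
\end{enumerate}
Property (i) says that the substitution \eqref{eq:rescale} can be performed in closed form, with each member of the family placed in the target space as we please. Clearly (iii) implies (i). We will show that the three properties are equivalent. This is not a general feature of linear systems with a parameter. For instance, $(1-\sigma/z)^z$ solves a first order linear equation in $\sigma$ with rational coefficients, and it is differentially algebraic but not holonomic in $z$.

By Lemma 1 of appendix \ref{app:details}, each property is equivalent to the existence of corresponding equations with coefficients in $K(z)$. In particular it then holds at every $x\in\cU$. If it fails, it fails at almost every point.

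\subsection{The Galois groups}

We regard all functions as Puiseux series in $z-1$ with coefficients in $K$. The series annihilated by $\partial_\pm$ form the algebraically closed field $\cP$ of Puiseux series with complex coefficients. Let $\cC\subset\cP$ be the field of algebraic functions of $z$, and define
\begin{equation}
k=K\cC,\quad L_n=k(\Phi,\partial_z\Phi,\dots,\partial_z^n\Phi),\quad L=\bigcup_nL_n .
\end{equation}
Since $k$ is algebraic over $K(z)$, property (ii) says that $L$ has finite transcendence degree over $k$. Likewise, $\Phi$ is holonomic exactly when the entries of all its $z$-derivatives span a finite-dimensional space over $k$.

The field $L$ has no new constants, that is, $L\cap\cP=\cC$. Indeed, by \eqref{eq:Phi} the Taylor coefficients of $\Phi$ at $x=0$ are Laurent polynomials in $z$. An element of $L$ is therefore a ratio $p/q$, where $p$ and $q$ have Taylor coefficients in $\cC$. If $p=cq$ with $c\in\cP$, any non-vanishing coefficient of $q$ shows that $c\in\cC$.

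The formal series
\begin{equation}
\Phi_\epsilon=\Phi(x,z+\epsilon)=\sum_{m\geq0}\frac{\epsilon^m}{m!}\partial_z^m\Phi
\end{equation}
obeys \eqref{eq:Phi} with $z\to z+\epsilon$. Modulo $\epsilon^{n+1}$ this is a finite linear system over $k$, whose fundamental matrix generates $L_n$. The facts (P1)--(P6) of appendix \ref{app:PV} therefore apply. Let $H_n$ be the Galois group of $L_n$ over $k$, and let $\fh_n$ be its Lie algebra. They act as
\begin{equation}\label{eq:rho}
\gamma\Phi_\epsilon=\Phi_\epsilon\,\rho(\gamma),\qquad\delta\Phi_\epsilon=\Phi_\epsilon\,\rho(\delta)
\end{equation}
modulo $\epsilon^{n+1}$, where $\rho=\rho_0+\epsilon\rho_1+\dots$ has coefficients in $\cC$. The restriction maps $H_n\to H_m$, $m<n$, are onto. Their kernels are unipotent, because $\rho=I+O(\epsilon)$ on them.

The special feature of \eqref{eq:Phi} is that $\Phi$ is single-valued on $\cU\times\mathbb{C}^*$. This is the origin of Lemma 2 of appendix \ref{app:details}:
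\begin{quote}
\emph{If $y\in L$ is algebraic over $k$, or if $\partial_+y$ and $\partial_-y$ lie in $k$, then $y\in k$.}
\end{quote}
By (P1) and (P4), it follows that each $H_n$ is connected and has no quotient isomorphic to the additive group. It also follows that, for $\psi\in L$,
\begin{equation}\label{eq:logder}
\partial_\pm\ln\psi\in k\quad\Longrightarrow\quad\partial_z\ln\psi\in k,
\end{equation}
since $y=\partial_z\ln\psi$ has $\partial_\pm y\in k$.

\subsection{From the family to the auxiliary system}

Assume (i). The $x$-derivatives of a function that is differentially algebraic over $K(z)$ are again so. To see this, take a relation of minimal order and degree and apply $\partial_\pm$. The result is a non-trivial linear equation in $z$ for the derivative, with differentially algebraic coefficients. Hence the rescaled words of the family,
\begin{equation}
\hat W=C_2^{-1}\Phi^{-1}W\Phi\,C_2,
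\end{equation}
are differentially algebraic, and so are their values at $x=0$.

Choose words $W_a$ that form a basis of $\fA$ at $x=0$. Since $\Phi$ lies in $\fA$, we may expand
\begin{equation}
\Phi^{-1}W_a\Phi=\sum_bc_{ab}(x,z)\,W_b(0).
\end{equation}
The same coefficients obey $\hat W_a=\sum_bc_{ab}\hat W_b(0)$. By Cramer's rule they are differentially algebraic on the disc, and by analytic continuation on $\mathbb{C}^*$. Let $d<\infty$ be the transcendence degree over $k$ of the field generated by the $c_{ab}$ and all their $z$-derivatives.

The $c_{ab}$ and their first $n$ $z$-derivatives generate over $k$ a subfield of $L_n$. It is stable under $\partial_\pm$, because the $W_a$ span $\fA\otimes K$. By (P1) the subgroup $Z_n\subset H_n$ that fixes this subfield has codimension at most $d$.

This subgroup is central. For $\gamma\in Z_n$, the matrix $\rho(\gamma)$ commutes modulo $\epsilon^{n+1}$ with all $\Phi_\epsilon^{-1}W_a\Phi_\epsilon$. These span $\fA$ over $L_n[\epsilon]/(\epsilon^{n+1})$. Their span thus contains $\rho(\gamma')=\Phi_\epsilon^{-1}\gamma'\Phi_\epsilon$ for every $\gamma'\in H_n$. As the centre has codimension at most $d$,
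\begin{equation}
\dim[H_n,H_n]=\dim[\fh_n,\fh_n]\leq\tfrac12d(d-1).
\end{equation}

The quotient $H_n/[H_n,H_n]$ is connected and commutative, so it is the product of a torus and copies of the additive group. The latter are excluded by Lemma 2. The unipotent kernel of $H_n\to H_0$ maps trivially to a torus, so this torus is a quotient of $H_0\subset GL(N)$. Therefore
\begin{equation}
\dim H_n\leq N^2+\tfrac12d(d-1)
\end{equation}
for all $n$. By (P1) this is property (ii).

\subsection{From non-linear to linear equations}\label{sec:linear}

Assume (ii). For large $n$ the kernel of $H_{n+1}\to H_n$ is finite and unipotent, hence trivial. So $L=L_n$ for large $n$. A single finite-dimensional Lie algebra $\fh$ then acts on $L$, and \eqref{eq:rho} holds to all orders in $\epsilon$. By (P2), only the elements of $k$ are annihilated by $\fh$.

By (P3) there are invertible matrices $R$ over $k$ and $C$ over $\cC$ such that $\Phi'=R\Phi C$ is block triangular with irreducible diagonal blocks. Let $\phi$ be one of these blocks. The algebra $\fh$ acts on it as
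\begin{equation}\label{eq:block}
\delta\phi_\epsilon=\phi_\epsilon\,r(\delta),\qquad r=r_0+\epsilon r_1+\dots .
\end{equation}
Since the Galois group is connected, $r_0$ is an irreducible representation of $\fh$.

We first show that $r_1$ is an infinitesimal conjugation. Equation \eqref{eq:logder} applies to $\psi=\det\phi$ and gives
\begin{equation}
\tr r_1(\delta)=\delta(\partial_z\ln\det\phi)=0 .
\end{equation}
By Burnside's theorem $r_0(\fh)$ generates the full matrix algebra. The same is then true of $r(\fh)$ over the Laurent series in $\epsilon$, so $r$ is absolutely irreducible. By Lie's theorem the radical of $\fh$ acts in $r$ by scalars. On the radical $r_0$ is thus scalar, while $r_1$ is scalar and traceless, hence zero. On a Levi subalgebra, $r_1$ is a 1-cocycle,
\begin{equation}
r_1([\delta,\delta'])=[r_0(\delta),r_1(\delta')]-[r_0(\delta'),r_1(\delta)].
\end{equation}
Whitehead's first lemma \cite{Jacobson} provides a matrix $S$ over $\cC$ such that $r_1=[r_0,S]$ there. This relation holds trivially on the radical, so it holds on all of $\fh$. This rigidity is the mechanism behind the results of \cite{Cassidy,MS}.

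The first two orders of \eqref{eq:block} now give
\begin{equation}
\delta(\partial_z\phi-\phi S)=(\partial_z\phi-\phi S)\,r_0(\delta).
\end{equation}
Hence $(\partial_z\phi-\phi S)\phi^{-1}$ is annihilated by $\fh$, and
\begin{equation}\label{eq:blockODE}
\partial_z\phi=b\,\phi+\phi\,S
\end{equation}
with $b$ over $k$. In particular, the entries of all $z$-derivatives of $\phi$ are $k$-linear combinations of the entries of $\phi$.

We turn to the off-diagonal blocks. Let $J$ be the ideal of the enveloping algebra $\mathrm{U}(\fh)$ on which the representations $r_0$ of all diagonal blocks vanish. It has finite codimension. It annihilates the diagonal blocks and, by \eqref{eq:blockODE}, all their $z$-derivatives. Its elements therefore act on $\Phi'_\epsilon$ by right multiplication with strictly block triangular matrices, so $J^N$ annihilates $\Phi'_\epsilon$. Since $\mathrm{U}(\fh)$ is Noetherian, each $J^m/J^{m+1}$ is a finitely generated module over $\mathrm{U}(\fh)/J$. So $J^N$ has finite codimension, say $e$.

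Let $y_1,\dots,y_{e+1}$ be entries of any $z$-derivatives of $\Phi'$. Consider the vectors $c\in L^{e+1}$ such that
\begin{equation}
\sum_ac_a\,(u\,y_a)=0\quad\text{for all }u\in\mathrm{U}(\fh).
\end{equation}
There are at most $e$ independent conditions, so these vectors form a non-zero subspace. By the Leibniz rule the subspace is stable under $\fh$. Applying $\delta\in\fh$ to a vector of its reduced echelon basis gives a vector of the subspace with zeros in all pivot positions, which must vanish. This basis thus has entries in $k$. Taking $u=1$, we see that the $y_a$ are dependent over $k$.

It follows that $\Phi'$, and hence $\Phi$, is holonomic. So is $\Phi^{-1}$, because $\det\Phi$ is the exponential of a Laurent polynomial in $z$, and sums and products of holonomic functions are holonomic. The same then holds for \eqref{eq:gz}. We have shown the following.
\begin{quote}
\emph{For every analytic seed, in any symmetric space, properties (i), (ii) and (iii) are equivalent.}
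\end{quote}

\subsection{Compact target spaces}\label{sec:compact}

We call a seed \emph{isomonodromic} if there is a matrix $B$, rational in $z$ with coefficients in $K$, such that
\begin{equation}\label{eq:iso}
\partial_\pm B-[A_\pm,B]=\partial_zA_\pm .
\end{equation}
This is the condition for $\partial_z-B$ to commute with $\partial_\pm-A_\pm$. It is equivalent to the constancy of $S=\Phi^{-1}(\partial_z\Phi-B\Phi)$, whose entries then lie in $L\cap\cP=\cC$. Thus
\begin{equation}\label{eq:fullODE}
\partial_z\Phi=B\Phi+\Phi S,
\end{equation}
and every isomonodromic seed has property (iii).

For the converse, let $g$ be unitary on the world-sheet. The components $A_\sigma$ and $A_\tau$ are anti-Hermitian there, for real $z$ in the Minkowski case and for $\vert z\vert=1$ in the Euclidean case. We choose $\cU$ symmetric under conjugation of $\sigma$ and $\tau$. Complex conjugation on this real locus then extends to an involution $*$ of $K(z)$. The form $\sum_au_a^*v_a$ on $K(z)^N$ is compatible with the connection and has no null vectors. So every subspace that is invariant under $\partial_\pm-A_\pm$ has an invariant complement.

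The system is completely reducible over $k$ as well. The sum of all irreducible invariant subspaces of $k^N$ is stable under the Galois group of $k$ over $K(z)$, so it is defined over $K(z)$. Its invariant complement contains no irreducible subspace and must vanish.

If (ii) holds, we may therefore take $\Phi'$ block diagonal. Equations \eqref{eq:blockODE} then combine into \eqref{eq:fullODE}, with $B$ over $k$. This $B$ solves \eqref{eq:iso}, whose coefficients lie in $K(z)$. The average of its finitely many Galois conjugates is a solution over $K(z)$. We arrive at the following statement.
\begin{quote}
\emph{For a compact target space, properties (i)--(iii) hold if and only if the seed is isomonodromic.}
\end{quote}

We will use one more observation, valid for any target. \emph{If $H_0$ is a torus, possibly trivial, then (iii) holds.} In that case $\Phi'$ can be taken diagonal, and \eqref{eq:logder} applies to each entry.

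For compact targets this also covers solutions by quadratures. Suppose that $\Phi$ is obtained from $k$ by world-sheet integrals, their exponentials and algebraic operations. Then $H_0$ is solvable by (P6). Being connected and completely reducible, it is a torus by the Lie-Kolchin theorem, and (iii) follows.

\section{On the conserved charges}\label{sec:charges}

Consider a closed string, $g(\sigma+\ell,\tau)=g(\sigma,\tau)$, in any symmetric space. We take $\cU$ invariant under the translation $\mathsf t:\sigma\to\sigma+\ell$. The monodromy matrix is defined by
\begin{equation}
\mathsf t\Phi=\Phi\,T(z),\qquad T(1)=I .
\end{equation}
Let $\mu_a=e^{ip_a}$ be its distinct eigenvalues in $\cP$, and let $\Pi_a$ be the projectors on its generalized eigenspaces. At the base point $x$ the projectors are $\Phi\Pi_a\Phi^{-1}$.

We call the string \emph{finite-gap} if the derivatives $\partial_zp_a$ of the quasi-momenta, and the projectors at every base point, are algebraic functions of $z$. This is the property behind the algebraic curve of \cite{KMMZ,BKSZ}, which is the curve of the eigenvalues of $\sum_a(\partial_zp_a)\Pi_a$.

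\subsection{The spectral curve}

Assume (ii). The translation fixes $\cP$, commutes with $\partial_\pm$ and preserves the fields $k\cP$ and $L\cP$. By (P5), conjugation by $\mathsf t$ preserves $\fh\otimes\cP$. From $\mathsf t\Phi_\epsilon=\Phi_\epsilon T_\epsilon$, where $T_\epsilon=T(z+\epsilon)$, we obtain
\begin{equation}
\rho(\mathsf t\,\delta\,\mathsf t^{-1})=T_\epsilon\,\rho(\delta)\,T_\epsilon^{-1}.
\end{equation}
Thus conjugation by $T_\epsilon$ preserves the finite-dimensional $\cP$-vector space $\rho(\fh\otimes\cP)$.

Let $c\in\cP$ be an eigenvalue of this action. It does not depend on $\epsilon$. It is also an eigenvalue of conjugation by $T_\epsilon$ on all matrices over $\cP((\epsilon))$, so
\begin{equation}
c=\frac{\mu_a(z+\epsilon)}{\mu_b(z+\epsilon)}
\end{equation}
for some $a$ and $b$. The term of order $\epsilon$ shows that $\mu_a/\mu_b$ is independent of $z$. All eigenvalues equal $1$ at $z=1$, so $c=1$ and the action is unipotent.

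Setting $\epsilon=0$, we find that $\rho_0(\fh)$ lies in the generalized eigenspace of conjugation by $T$ with eigenvalue $1$. This space consists of the matrices that commute with all projectors. Therefore
\begin{equation}\label{eq:commute}
[\rho_0(\delta),\Pi_a]=0,\qquad\delta\in\fh .
\end{equation}

Next we show that $\Pi_a$ has entries in $\cC$. Let $\mathcal E$ be the algebra of matrices over $\cC$ that commute with $\rho_0(\fh)$. Since $\delta(\Phi E\Phi^{-1})=\Phi[\rho_0(\delta),E]\Phi^{-1}$, a matrix $E$ over $\cC$ lies in $\mathcal E$ exactly when $\Phi E\Phi^{-1}$ has entries in $k$. In that case the translate $\Phi TET^{-1}\Phi^{-1}$ has entries in $k$ too. So $TET^{-1}$ has entries in $L\cap\cP=\cC$ and belongs to $\mathcal E$.

Conjugation by $T$ is thus a $\cC$-linear automorphism of $\mathcal E$. Let $\mathcal E^T$ be its fixed subalgebra. By \eqref{eq:commute}, $\Pi_a$ belongs to $\mathcal E^T\otimes\cP$. It is central there, being a polynomial in $T$. A finite-dimensional algebra over an algebraically closed field acquires no new central idempotents when the field is extended. Hence $\Pi_a\in\mathcal E$. The projectors are therefore algebraic, and $\Phi\Pi_a\Phi^{-1}$ has entries in $k$. Property (ii) does not depend on the choice of origin, so the projectors are algebraic at every base point.

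It remains to treat the quasi-momenta. Choose $C$ over $\cC$ and $R$ over $k$ so that $C^{-1}\Pi_aC$ and $R\Phi\Pi_a\Phi^{-1}R^{-1}$ are the same coordinate projectors. Then $R\Phi C$ is block diagonal, and so is each factor in
\begin{equation}
\mathsf t(R\Phi C)=\left((\mathsf tR)R^{-1}\right)(R\Phi C)\left(C^{-1}TC\right).
\end{equation}
Let $\psi$ be the determinant of the $a$-th block and $n_a$ its size. Then $\mathsf t\psi=h\,\psi\,\mu_a^{n_a}$ with $h\in k$. By \eqref{eq:logder}, $y=\partial_z\ln\psi$ lies in $k$, and so
\begin{equation}
in_a\,\partial_zp_a=\mathsf ty-y-\partial_z\ln h\in k\cap\cP=\cC .
\end{equation}
The string is therefore finite-gap.

\subsection{The converse}

Let $F_{\mathbb{C}}$ be a complex algebraic group whose Lie algebra contains the currents, such as the complexified isometry group. We call the monodromy \emph{regular} if the identity component of the centralizer of all the $\Pi_a$ in $F_{\mathbb{C}}$ is a torus. This holds, for example, if $T$ has $N$ distinct eigenvalues for one value of $z$.

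Suppose that the string is finite-gap. The entries of $\Phi\Pi_a\Phi^{-1}$ lie in $L$. They are algebraic over $k$ by Lemma 1, so they lie in $k$ by Lemma 2. Hence $\rho_0(H_0)$ commutes with the $\Pi_a$. It is connected, and it is contained in $F_{\mathbb{C}}$ because $\Phi$ is. If the monodromy is regular, $H_0$ is a torus and (iii) holds by section \ref{sec:compact}. Together with the previous subsection, this gives our third result.
\begin{quote}
\emph{If the family of an analytic closed string in any symmetric space is differentially algebraic in $z$, the string is finite-gap. Conversely, a finite-gap string with regular monodromy has properties (i)--(iii).}
\end{quote}

\subsection{The example of strings released from rest in $\mathbb{R}_t\times\mathrm{S}^2$}

Let $X(\sigma)$ be a unit speed curve on S$^2$ with geodesic curvature
\begin{equation}\label{eq:kappa}
\kappa=\alpha+\beta\cos\sigma,\qquad\beta\neq0 .
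\end{equation}
Over one period of $\kappa$ the frame $(X,X',\nu)$, where $\nu=X\times X'$, undergoes a rotation. At $\beta=0$ the trace of this rotation is $1+2\cos(2\pi\sqrt{1+\alpha^2})$, so for small $\beta$ it is a non-constant continuous function of $\alpha$. We choose $\alpha$ so that the angle is a rational multiple of $2\pi$. The curve is then closed.

Release the string from this curve with $\partial_\tau X=0$. The Cauchy-Kovalevskaya theorem gives an analytic periodic solution near $\tau=0$, with $m_\pm^2=1$. At $\tau=0$ both currents act as $v\mapsto\nu\times v$. For a column $\xi=aX+bX'+c\,\nu$, the $\sigma$-component of \eqref{eq:Phi} at $\tau=0$ reads
\begin{equation}\label{eq:frenet}
a'=ub,\qquad b'=-ua+\kappa c,\qquad c'=-\kappa b,
\end{equation}
where $u=(z+z^{-1})/2$.

For real $u$ the norm of $\xi$ is constant. For large $u$, integrating $c'=-\kappa a'/u$ by parts gives $c=c(0)+O(1/u)$, and then $a+ib=e^{-iu\sigma}(a+ib)(0)+O(1/u)$. Thus $T\in SO(3)$ has three distinct eigenvalues $1,e^{\pm ip}$ for suitable $z$.

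Suppose that the string is finite-gap. The projector for the eigenvalue $1$ is $vv^T$ with $v\in\cC^3$, and $\Phi vv^T\Phi^T$ has entries in $k$. So $\Phi v$ is algebraic over $k$ and lies in $k^3$ by Lemma 2. Expanding it in a basis of $\cC$ over $\mathbb{C}(z)$ gives a non-zero solution of \eqref{eq:Phi} in $K(z)^3$. This solution is $\Phi v_1$, where $v_1\in\cC^3$ is single-valued and therefore rational. After clearing the denominators of $v_1$ it is holomorphic on $\cU\times\mathbb{C}^*$, so it is a Laurent polynomial in $z$. We restrict it to $\tau=0$.

With $q=uc$, the system \eqref{eq:frenet} becomes
\begin{equation}
a''+u^2a=\kappa q,\qquad q'=-\kappa a' .
\end{equation}
The Laurent polynomials in $z$ form a free module over $\mathbb{C}[u^2]$. Hence there is a non-zero solution that is polynomial in $u^2$. It has $a\neq0$, and we write it as
\begin{equation}
a=\sum_{r=0}^na_ru^{2(n-r)},\qquad q=\sum_{r=0}^{n+1}q_ru^{2(n+1-r)},
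\end{equation}
with $a_0\neq0$. The equations require that $q_0$ be constant, that $a_0=\kappa q_0$, and that
\begin{equation}
q_{r+1}'=-\kappa a_r',\qquad a_{r+1}=\kappa q_{r+1}-a_r''
\end{equation}
for $0\leq r\leq n$, with $a_{n+1}=0$.

For \eqref{eq:kappa}, each $a_r$ is a finite sum of terms $\sigma^me^{i\omega\sigma}$ with integer $\omega$. By induction its part of highest frequency is $s_re^{i(2r+1)\sigma}$, where
\begin{equation}
s_0=\frac{\beta q_0}{2},\qquad s_{r+1}=-\frac{\beta^2}{4}\,\frac{2r+1}{2r+2}\,s_r .
\end{equation}
No $s_r$ vanishes, which contradicts $a_{n+1}=0$. \emph{These strings are not finite-gap, so their family has no closed form, however its members are rotated.}

On S$^2$ the failure is as complete as it can be, in agreement with the general results for simple groups \cite{Cassidy,BCD}. The group $H_0\subset SO(3)$ is connected and completely reducible. It is not a torus, since (iii) fails, so it is $SO(3)$. The kernel of $\fh_1\to\fh_0$ is a submodule of the adjoint representation. If it were zero, Whitehead's lemma would give \eqref{eq:blockODE} for $\Phi$ as in section \ref{sec:linear}, and hence (iii). So for $n\geq1$, $\rho(\fh_n)$ contains an element $\epsilon E+O(\epsilon^2)$ for every $E\in\mathfrak{so}(3)$. Commutators supply all higher powers of $\epsilon$, and
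\begin{equation}
\dim H_n=3(n+1).
\end{equation}
The three Euler angles of $\Phi$ therefore obey no algebraic differential relation in $z$, even jointly, and even with coefficients that are arbitrary functions in $K$.

\section{Discussion}

The non-linear superposition of \cite{KMP,KatON,Kat} holds in every symmetric space, and by \eqref{eq:solution} it can be expressed through the two solutions alone. Its use in closed form is restricted by the equivalence of (i)--(iii). For closed strings with regular monodromy, the substitution \eqref{eq:rescale} can be carried out in closed form exactly for the finite-gap ones, such as the elliptic strings. For the others \eqref{eq:Kat} and \eqref{eq:solution} remain correct, but the virtual solution is a differentially transcendental function of the spectral parameter.

Three limits of these results should be kept in mind. Analyticity of the seed is used throughout. The results of sections \ref{sec:closed} and \ref{sec:charges} concern the dependence on $z$, so they do not exclude explicit solutions at isolated values of $z$, or expressions in differentially transcendental functions such as $\Gamma(z)$. Finally, we have proved the converse of section \ref{sec:charges} only for regular monodromy.

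Several directions remain. The derivation of holonomy for $\Phi$ from (ii) uses only that the connection is a Laurent polynomial in $z$ with holomorphic coefficients. The derivation of the finite-gap property uses, in addition, only periodicity and $T(1)=I$. The Lax connection of the AdS$_5\times$S$^5$ superstring \cite{BPR} can be brought to this form, which suggests an extension that includes the fermions. It would also be interesting to classify the solutions of \eqref{eq:iso} without periodicity, since for compact targets they are precisely the seeds whose family has a closed form.

\appendix

\section{Facts from differential Galois theory}\label{app:PV}

We quote the following from Picard-Vessiot theory; see \cite{Kolchin} and chapters 1 and 2 and appendix D of \cite{vdPS}. Let $k$ be a field of characteristic zero with commuting derivations $\partial_\pm$ and an algebraically closed field of constants $\cC$. Let $L'$ be generated over $k$ by a fundamental matrix $\mathcal Y$ of a compatible linear system over $k$, and suppose that $L'$ has the same constants. Let $H$ be the group of automorphisms of $L'$ that fix $k$ and commute with $\partial_\pm$.

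\begin{enumerate}
\item[(P1)] The map $\gamma\mapsto\mathcal Y^{-1}\gamma\mathcal Y$ identifies $H$ with a linear algebraic group over $\cC$. Its closed subgroups correspond bijectively to the intermediate differential fields. The codimension of a subgroup is the transcendence degree of its fixed field over $k$. The identity component fixes exactly the elements that are algebraic over $k$. If an intermediate field is itself generated by a fundamental matrix over $k$, restriction maps $H$ onto its group.
\item[(P2)] The Lie algebra $\fh$ of $H$ consists of the $k$-linear derivations of $L'$ that commute with $\partial_\pm$. If $H$ is connected, their common kernel is $k$.
\item[(P3)] The $H$-invariant subspaces of the solution space correspond to the subsystems defined over $k$. An invariant flag yields matrices $R$ over $k$ and $C$ over $\cC$ such that $R\mathcal YC$ is block triangular. An invariant direct sum decomposition yields a block diagonal form.
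\item[(P4)] If $H$ has the additive group as a quotient, there is $y\in L'\setminus k$ with $\partial_\pm y\in k$.
\item[(P5)] Let $\cP\supset\cC$ be an algebraically closed field that is the field of constants of a differential extension of $L'$. Then $L'\cP$ over $k\cP$ is again an extension of the above type, with Lie algebra $\fh\otimes_{\cC}\cP$.
\item[(P6)] If $L'$ lies in a field obtained from $k$ by successively adjoining integrals, exponentials of integrals and algebraic elements, then the identity component of $H$ is solvable.
\end{enumerate}

\section{Details on the dependence on the spectral parameter}\label{app:details}

\emph{Lemma 1. Let $f_1,f_2,\dots$ be holomorphic on the product of $\cU$ and a disc. Suppose that the functions $f_a(x,\cdot)$ are linearly dependent over $\mathbb{C}$ for each $x$ in a non-empty open subset of the world-sheet or of $\cU$. Then the $f_a$ are linearly dependent over $K$. Conversely, dependence over $K$ implies dependence over $\mathbb{C}$ at every $x\in\cU$.}

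Form the matrix with $n$ rows whose entries are the Taylor coefficients of $f_1,\dots,f_n$ at the centre of the disc. Let $\mathcal Z_n\subset\cU$ be the common zero set of its $n\times n$ minors. The first $n$ functions are dependent at $x$ exactly when $x\in\mathcal Z_n$. They are dependent over $K$ exactly when $\mathcal Z_n=\cU$. This gives the converse. If the closed sets $\mathcal Z_n$ cover the given open subset, one of them contains an open piece of it, by Baire's theorem. The corresponding minors then vanish identically, which proves the lemma.

The proof also shows that functions independent over $K$ are independent over $\mathbb{C}$ outside a countable union of proper analytic subsets. In the main text the lemma is applied to the monomials in $z,f,\partial_zf,\dots$ for differential algebraicity, to $z^m\partial_z^nf$ for holonomy, and to $z^mf^n$ for algebraicity.

\medskip

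\emph{Lemma 2. If $y\in L$ is algebraic over $k$, or if $\partial_\pm y\in k$, then $y\in k$.}

Only finitely many elements of $\cC$ occur in $y$ and in the assumed relations. They lie in the function field $\cC_1\supset\mathbb{C}(z)$ of a compact Riemann surface $\Sigma$. Let $\Sigma^\circ$ be $\Sigma$ without the points over $z=0,\infty$, which we call punctures. Since $\Phi$ is holomorphic on $\cU\times\mathbb{C}^*$, we can write $y=p/q$ with $p$ and $q$ holomorphic on $\cU\times\Sigma^\circ$.

We first note that any such ratio lies in $k$ if $y(x,\cdot)\in\cC_1$ for all $x$ in an open subset of $\cU$. Let $e_a$ be a basis over $\mathbb{C}$ of the elements of $\cC_1$ that are regular on $\Sigma^\circ$. The countably many functions $e_ap$ and $e_aq$ are dependent at each such $x$. Lemma 1 and analytic continuation give
\begin{equation}
p\sum_ac_ae_a=q\sum_ad_ae_a,
\end{equation}
with $c_a,d_a\in K$ not all zero. The $e_a$ are independent over $K$ and $q\neq0$, so $\sum_ac_ae_a\neq0$. Hence $y\in k$.

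Suppose that $y$ is algebraic over $k$. For generic $x$, the function $y(x,\cdot)$ is meromorphic on $\Sigma^\circ$ and obeys a non-trivial polynomial equation over $\cC_1$. It thus grows at most like a power of the local coordinate at each puncture. So it is meromorphic on $\Sigma$ and belongs to $\cC_1$. By the previous paragraph $y\in k$.

Suppose instead that $\partial_\pm y\in k$. Write these two derivatives with a common denominator $\sum_ah_a(x)e_a$, a finite sum with holomorphic $h_a$, and with numerators of the same form. Choose $x_1\in\cU$ such that $q(x_1,\cdot)\not\equiv0$ and such that, at every puncture, the leading Laurent coefficient of the denominator does not vanish at $x_1$. For $x$ in a small ball around $x_1$, the derivatives $\partial_\pm y$ are then bounded near each puncture by a fixed power of the local coordinate. The same bound holds for
\begin{equation}
y(x,\cdot)-y(x_1,\cdot)=\int_{x_1}^x\left(\partial_+y\,d\sigma^++\partial_-y\,d\sigma^-\right).
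\end{equation}
The left-hand side is meromorphic on $\Sigma^\circ$, so it belongs to $\cC_1$ for each such $x$. As a function of both variables it is again a ratio of holomorphic functions on $\cU\times\Sigma^\circ$, and therefore $y-y(x_1,\cdot)\in k$. It follows that $y(x_1,\cdot)\in L\cap\cP=\cC$. Hence $y\in k$.

\end{document}
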